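# Phase correlations in a divided phase space

Claude

*Autonomous unpublished manuscript*

### An exact law for the Shannon entropy

**Abstract.** Cincotta and Giordano proposed to detect phase correlations by comparing the Shannon information $\mathcal I$ of $N$ phases, binned in $q$ cells, with the value $q/(2N\ln q)$ estimated for independent phases. We determine the exact long-time law of $\mathcal I$ for deterministic driving phases. It holds on any chaotic component of the standard map, and of the layer of the Arnold Hamiltonian when the reaction of the driven action is neglected. For almost every driving frequency, $2N\ln q\,\mathcal I$ converges to a weighted chi-square variable whose weights are explicit averages of Chirikov's reduction factor. Nothing is assumed about stickiness or the decay of correlations. In the Arnold model we prove that the reduction factor is finite and positive, is less than one on average, and tends to one at high frequency. It follows that the estimate for independent phases becomes exact for fine partitions even when correlations are present, whereas two cells determine the reduction factor.

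## 1 Introduction

Estimates of chaotic transport along resonances, in celestial mechanics and elsewhere, rest on assumptions about phases. An action changes by small kicks, each proportional to the cosine of a driving phase, and it diffuses normally if these phases act as random ones. In a divided phase space, where orbits stick to islands for long times, it is not clear that they do.

Chirikov [4] introduced for this purpose the *reduced stochasticity approximation*. It states that a sum of $N$ such cosines has variance $RN/2$, with a reduction factor $R$ that he roughly estimated as $1/3$ (see [5]). The stochastic pump model [22] is a related scheme.

Cincotta and Giordano [6] tested this assumption with the Shannon entropy, an approach continued in [7]. They estimated the information for independent and for quasiperiodic phases, and studied chaotic phases numerically. In the Arnold model [1], the driving phase followed the random trend only at high frequency.

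The rigorous results that we know concern other regimes. Blumenthal, De Simoi and Zhang [3] proved a central limit theorem for the standard map as $K\to\infty$, for $N=o(K^{1/4})$ iterations. Diffusive behaviour in Arnold-type systems, with the full coupling, is obtained in [11, 12] for measures carried by invariant laminations rather than for area. Gottwald and Melbourne [10] studied the existence of power spectra, and their positivity for typical observables, in nonuniformly expanding maps.

Here the parameters are fixed, time tends to infinity, and the initial conditions have a density on a chaotic component. We replace the estimate of [6] by an exact limit law, identify the correlations that it measures, and prove the high-frequency behaviour observed there.

The starting point is the theorem of Peligrad and Wu [17] that Fourier transforms of regular stationary sequences are asymptotically Gaussian at almost every frequency. Lemma 1 adapts its proof by Cohen and Conze [8]. Weighted chi-square limits for dependent counts are also classical [21]. These results do not determine the weights, or even show that they are nonzero. The main new step is Lemma 3, which shows that rapidly oscillating observables have an asymptotically flat spectrum, with no mixing rate assumed. Lemma 2 gives positivity for the specific observables involved, by a Hardy space argument of the kind used in prediction theory.

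Section 2 develops the general theory. Section 3 applies it to the standard map and to the Arnold Hamiltonian, and Section 4 discusses its consequences and limits.

## 2 The Shannon entropy

Divide the circle into $q\ge2$ equal cells $a_k=[2\pi k/q,2\pi(k+1)/q)$. If $n_k$ out of $N$ phases fall in $a_k$, the entropy and the information are
$$S=-\sum_k\frac{n_k}{N}\ln\frac{n_k}{N},\qquad \mathcal I=1-\frac{S}{\ln q}.$$
Put $\xi_k=n_k-N/q$ and $\chi^2=(q/N)\sum_k\xi_k^2$. The inequality $\ln x\le x-1$ and Taylor's formula give
$$2N\ln q\,\mathcal I\le2\chi^2,\qquad 2N\ln q\,\mathcal I=\chi^2\Big(1+O\big(\sqrt{q\chi^2/N}\big)\Big).\tag{1}$$
For independent uniform phases, the limit is a chi-square variable with $q-1$ degrees of freedom. This is the content of Eq. (12) of [6].

### 2.1 Driving phases

Let $T$ be a smooth area-preserving diffeomorphism of the torus or the cylinder, one iteration taking time $2\pi$. A *chaotic component* is a bounded invariant set $\Lambda$ of positive area on which area is ergodic and the Lyapunov exponent is positive. Up to a null set, the bounded orbits with positive exponent fill at most countably many such sets [18]. We write $m$ for normalized area on $\Lambda$, and $\|\cdot\|$ for the norm of $L^2(m)$.

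Phases are recorded at *events*. In a neighbourhood of $\overline\Lambda$ we are given a finite union $\Gamma$ of smooth curves, open sets $\Omega_1,\dots,\Omega_r$ that are unions of components of the complement of $\Gamma$, and smooth functions $\psi_l$ on $\Omega_l$. Let $\omega>0$ be the driving frequency and $\beta$ the initial phase. There are two cases.

* **Map case.** Here $\Gamma$ is empty, $r=1$, $\psi_1$ is an angle defined everywhere, and $s_1=0$. At each time $\tau=2\pi k$ the orbit of $z$ records $\theta=\beta+\omega\tau+\psi_1(T^kz)$.
* **Flow case.** Here $s_l=\psi_l$ takes values in $(0,2\pi)$. Whenever $T^kz\in\Omega_l$, an event occurs at time $\tau=2\pi k+s_l(T^kz)$ and records $\theta=\beta+\omega\tau$.

We assume that $\nu=\sum_l m(\Omega_l)$, the mean number of events per period, is positive. We also assume:

**(H1)** $|\nabla\psi_l(z)|\le C\big(1+1/d(z,\Gamma)\big)$.

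**(H2)** $d\psi_l\wedge d(\psi_{l'}\circ T^k)\ne0$ almost everywhere on $\Omega_l\cap T^{-k}\Omega_{l'}$, unless $k=0$ and $l=l'$.

From now on, $N$ and $\mathcal I$ refer to the events in $[0,t)$.

**Theorem 1.** *On every chaotic component the following hold.*

*(a) For almost every $\omega$ and every integer $h\ne0$, the limit*
$$R_h(\omega)=\lim_{n\to\infty}\frac1{\nu n}\Big\|\sum_{0\le\tau<2\pi n}e^{ih\theta}\Big\|^2$$
*exists, and $0<R_h(\omega)<\infty$.*

*(b) For almost every $\omega$, every $q$, and every absolutely continuous distribution of $(z,\beta)$ on $\Lambda\times\mathbb S^1$,*
$$2N\ln q\;\mathcal I\ \Longrightarrow\ \sum_{j=1}^{q-1}\rho_j\,\mathcal N_j^2\qquad(t\to\infty).\tag{2}$$
*The $\mathcal N_j$ are independent standard normal variables. The weights are finite and positive, and are given by*
$$\rho_j=\sum_{h\equiv j\ (\mathrm{mod}\ q)}w_hR_h(\omega),\qquad w_h=\frac{\sin^2(\pi h/q)}{(\pi h/q)^2}.\tag{3}$$

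*(c) For every integer $u\ge0$, $R_h\to1$ in $L^1[u,u+1]$ as $h\to\infty$, and*
$$\lim_{q\to\infty}\frac1{q-1}\sum_{j=1}^{q-1}\int_u^{u+1}|\rho_j-1|\,d\omega=0.\tag{4}$$

*(d) In the flow case $R_h(\omega)=R(h\omega)$ for a single even function $R$. Moreover, for fixed $q$ and $j$,*
$$\lim_{u\to\infty}\int_u^{u+1}|R-1|\,d\omega=0,\qquad \lim_{u\to\infty}\int_u^{u+1}|\rho_j-1|\,d\omega=0.$$

### 2.2 Rotated sums

We use the following facts [14, 15, 18, 19]. There is a measurable partition $\eta$ of $\Lambda$ into bounded open arcs of unstable manifolds. Write $\eta_k=T^{-k}\eta$, and let $\mathcal F_k$ be the corresponding $\sigma$-algebra.

* The $\mathcal F_k$ increase to the full $\sigma$-algebra. Their intersection $\mathcal F_{-\infty}$ is the Pinsker algebra. It is finite, since $\Lambda$ consists of finitely many cyclically permuted Bernoulli pieces.
* The conditional measure $m_z$ on $\eta(z)$ has a continuous positive density $\varrho$ with respect to arc length.
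* For some $c>0$ and almost every $z$, the arc $T^{-k}\eta_{-1}(z)$ has length $O(e^{-ck})$.
* If $e^{-\iota(z)}$ is the conditional measure of $\eta_0(z)$ in $\eta_{-1}(z)$, then $0<\int\iota\,dm\le h_m(T)<\infty$.

The usual construction gives elements that contain a neighbourhood of almost every point within its leaf. To obtain arcs, split each element into the components of its interior. The new partition is still increasing. Its tail is unchanged because, by Poincaré recurrence, the arcs $\eta_{-k}(z)$ exhaust the leaf.

Let $UX=X\circ T$, $E_k=E(\cdot\,|\mathcal F_k)$ and $P_k=E_k-E_{k-1}=U^kP_0U^{-k}$. For $X\in L^2(m)$ define
$$\widehat X(\alpha)=\sum_{k\in\mathbb Z}e^{2\pi ik\alpha}P_0U^kX .$$
This is a 1-periodic, square-integrable function with values in $P_0L^2$. By Parseval's identity,
$$\int_0^1e^{-2\pi ik\alpha}\langle\widehat X(\alpha),\widehat Y(\alpha)\rangle\,d\alpha=\langle U^k(X-E_{-\infty}X),Y\rangle.\tag{5}$$

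A *family* is a series $X_\zeta=\sum_{p\ge0}\zeta^pX^{(p)}$ with $\|X^{(p)}\|_\infty\le A(2\pi)^p/p!$. For real $\zeta$ set
$$Z_n(\zeta)=\sum_{k=0}^{n-1}e^{2\pi ik\zeta}U^kX_\zeta,\qquad G(\zeta)=\sup_n\frac{\|Z_n(\zeta)\|}{\sqrt n},\qquad D_\zeta=\sum_p\zeta^p\widehat{X^{(p)}}(\zeta).$$

**Lemma 1.** *(a) For any invariant probability measure, $G$ is finite almost everywhere and $\int_0^1G^{3/2}d\zeta\le CA^{3/2}$.*

*(b) On a chaotic component, for almost every $\zeta$,*
$$n^{-1/2}\Big\|Z_n(\zeta)-\sum_{k<n}e^{2\pi ik\zeta}U^kD_\zeta\Big\|\to0 .$$
*In particular $n^{-1}\|Z_n(\zeta)\|^2\to\|D_\zeta\|^2$.*

*Proof.* Suppose first that $X_\zeta=X$ does not depend on $\zeta$. Let $F_n(\alpha)=n^{-1}|\sum_{k<n}e^{2\pi ik\alpha}|^2$ be the Fejér kernel. Then $n^{-1}\|Z_n\|^2$ is the Fejér mean of the spectral measure of $X$, whose mass is $\|X\|^2$. The Hardy–Littlewood inequality gives $|\{\zeta\in[0,1]:G^2>y\}|\le C\|X\|^2/y$. Hence $\|G\|_{L^{3/2}[0,1]}\le C\|X\|$.

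A power of $U$ is the identity on the range of $E_{-\infty}$. For irrational $\zeta$, the part $E_{-\infty}X$ therefore contributes $O(1)$ to $Z_n$. For the remaining part, (5) shows that the square of the expression in (b) is
$$\int_0^1F_n(\zeta-\alpha)\,\|\widehat X(\alpha)-\widehat X(\zeta)\|^2d\alpha .$$
This tends to zero for almost every $\zeta$, by Lebesgue's differentiation theorem for square-integrable Hilbert-valued functions and the Fejér–Lebesgue theorem.

For a general family, let $G_p$ be the function $G$ of $X^{(p)}$. Minkowski's inequality gives (a). It also shows that $\sum_p|\zeta|^p\big(G_p(\zeta)+\|\widehat{X^{(p)}}(\zeta)\|\big)$ is finite almost everywhere. Dominated convergence in $p$ gives (b). The last assertion holds because the functions $U^kD_\zeta$ are orthogonal. ∎

**Lemma 2.** *Suppose also that $X^{(p)}$ is smooth off $\Gamma$, with $|\nabla X^{(p)}|\le C^{p+1}(1+1/d(z,\Gamma))/p!$. Then either $\|D_\zeta\|>0$ for almost every real $\zeta$, or $D_\zeta=0$ for almost every real $\zeta$.*

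*Proof.* The $\delta$-neighbourhood of $\Gamma$ has measure $O(\delta)$. By the Borel–Cantelli lemma, for almost every $z$ we have $d(T^{-k}z,\Gamma)\ge e^{-ck/2}$ for all large $k$. The number $P_0U^{-k}X^{(p)}(z)$ is a difference of two averages of $X^{(p)}$ over subsets of the arc $T^{-k}\eta_{-1}(z)$. Consequently
$$|P_0U^{-k}X^{(p)}(z)|\le C(z)\,e^{-ck/2}\,C^p/p!\qquad(k\ge1).\tag{6}$$

For the other half of the series, put $H_{p,z}(w)=\sum_{k\ge0}w^kP_0U^kX^{(p)}(z)$. Since $\int\|H_{p,z}\|^2_{H^2}\,dm\le\|X^{(p)}\|^2$, for almost every $z$ we have $\sum_py^p\|H_{p,z}\|_{H^2}<\infty$ for all $y>0$. Thus
$$\Phi_z(\zeta)=\sum_p\zeta^p\Big(H_{p,z}(e^{2\pi i\zeta})+\sum_{k\ge1}e^{-2\pi ik\zeta}P_0U^{-k}X^{(p)}(z)\Big)$$
is holomorphic in the strip $0<\operatorname{Im}\zeta<c/4\pi$.

The nontangential maximal function of an $H^2$ function is bounded in $L^2$ by a constant times its $H^2$ norm. Boundary limits can therefore be taken term by term. So $\Phi_z$ has nontangential limit $D_\zeta(z)$ for almost every $(\zeta,z)$.

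Suppose that $D_\zeta=0$ on a set of $\zeta$ of positive measure. By Fubini's theorem, for almost every $z$ the function $\Phi_z$ has zero nontangential limits on a set of positive measure. The Luzin–Privalov uniqueness theorem [13] then gives $\Phi_z\equiv0$. ∎

### 2.3 High harmonics

**Lemma 3.** *Let $g,g'$ be bounded and vanish outside $\Omega_l,\Omega_{l'}$ respectively. Put $Y_b=ge^{ib\psi_l}$ and $Y'_b=g'e^{ib\psi_{l'}}$. As the integer $b$ tends to infinity,*
$$\phi_b(\alpha):=\langle\widehat{Y_b}(\alpha),\widehat{Y'_b}(\alpha)\rangle\ \longrightarrow\ \delta_{ll'}\langle g,g'\rangle\qquad\text{in }L^1[0,1].$$

The proof locates $Y_b$ at the times when the unstable arcs have length about $1/b$. For distant iterates of $Y_b$ these times are disjoint, however long the orbit sticks.

*Proof.* By (5), changing $g$ or $g'$ slightly in $L^2$ changes $\phi_b$ slightly in $L^1$, uniformly in $b$. We may thus take them continuous, with compact support in $\Omega_l$ and $\Omega_{l'}$.

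*Step 1: Fourier coefficients.* The derivative $\psi_l'$ along unstable arcs is nonzero almost everywhere on $\Lambda\cap\Omega_l$. Otherwise, let $B$ be a set of positive measure on which it vanishes, and choose $k\ge1$ with $m(B\cap T^{-k}B)>0$. On this intersection $d\psi_l$ and $d(\psi_l\circ T^k)$ annihilate the same line, contrary to (H2).

It follows that $\psi_l$ has an absolutely continuous distribution. By (H2), so does $\psi_l\circ T^k-\psi_{l'}$, unless $k=0$ and $l=l'$. The Riemann–Lebesgue lemma gives $\langle U^kY_b,Y'_b\rangle\to0$ outside that case. It also gives $E_{-\infty}Y_b\to0$, since $E_{-\infty}$ has finite rank. By (5), every Fourier coefficient of $\phi_b$ has the required limit.

*Step 2: stopping times.* Let $J_n=\sum_{k=1}^n\iota\circ T^k$. This sequence is nondecreasing, is adapted to $(\mathcal F_n)$ and tends to infinity. Moreover $m_z(\eta_n(z))=e^{-J_n(z)}$. For $v\ge0$ define
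$$\sigma(v)=\min\{n:J_n>v\},\qquad O_v=J_{\sigma(v)}-v .$$
We claim that large overshoots are uniformly rare:
$$\gamma(L):=\sup_{y\ge0}\int_y^{y+1}m(O_v>L)\,dv\to0\qquad(L\to\infty).\tag{7}$$

Consider the suspension flow $\Psi^y$ on $\{(z,s):0\le s<\iota(Tz)\}$. It preserves the finite measure $\hat m=m\times ds$. Put $\varpi(z,v)=(T^nz,v-J_n)$ for $J_n\le v<J_{n+1}$, so that $\varpi(z,y+v)=\Psi^y\varpi(z,v)$. Then $O_v(z)>L$ exactly when $\varpi(z,v)$ lies in $C_L=\{s<\iota(Tz)-L\}$.

Let $\hat m_1$ be the image under $\varpi$ of $m\times dv$ on $\Lambda\times[0,1]$. It is finite. It is absolutely continuous with respect to $\hat m$, because $\varpi$ preserves measure on each of countably many pieces. The integral in (7) equals $\hat m_1(\Psi^{-y}C_L)$, while $\hat m(\Psi^{-y}C_L)=\int(\iota-L)_+dm\to0$ independently of $y$. This proves (7).

*Step 3: localization.* Fix $L$. For large $b$ put $v_+=\ln b+L$. By (7), we can choose $v_-\in[\ln b-2L-1,\ln b-2L]$ with $m(O_{v_-}>L)\le\gamma(L)$. Let $E_\pm$ be conditional expectation at the stopping time $\sigma(v_\pm)$. It averages over the arc $\eta_{\sigma(v_\pm)}(z)$, which shrinks to $z$ as $b\to\infty$.

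The arc for $v_+$ has $m_z$-mass below $e^{-L}/b$. Hence, for almost every $z\in\Omega_l$,
$$|Y_b(z)-E_+Y_b(z)|\le |g(z)|\,\frac{|\psi_l'(z)|}{\varrho(z)}\,e^{-L}+o(1).$$

When $O_{v_-}\le L$, the arc for $v_-$ has mass at least $e^L/b$. Parametrize it by $\psi_l$. The density of $g\,dm_z$ is then $g(z)\varrho(z)/|\psi_l'(z)|+o(1)$. The integral of $e^{ib\psi}$ over any interval has modulus at most $2/b$, so
$$|E_-Y_b(z)|\le2|g(z)|\,\frac{\varrho(z)}{|\psi_l'(z)|}\,e^{-L}+o(1).$$

Outside $\Omega_l$ both left-hand sides vanish for large $b$, and everywhere they are at most $2\|g\|_\infty$. Fatou's lemma and dominated convergence now give
$$\lim_{L\to\infty}\limsup_{b\to\infty}\big(\|Y_b-E_+Y_b\|+\|E_-Y_b\|\big)=0.\tag{8}$$
The same holds for $Y'_b$.

*Step 4: finite range.* Given $\delta>0$, fix $L$ so that the upper limits in (8) are below $\delta$. Then fix $M$ with $m(J_M\le3L+1)<\delta^2$. For large $b$, the set $B=\{3L+1<J_M\le v_-\}$ has measure greater than $1-\delta^2$. Define
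$$Q=1_B(E_+-E_-)=\sum_{n\ge1}1_{B_n}P_n,\qquad B_n=B\cap\{v_-<J_{n-1}\le v_+\}.$$
The set $B_n$ is empty for $n\le M+1$ and belongs to $\mathcal F_{n-1}$ otherwise. Therefore $Q$ is an orthogonal projection. For large $b$, both $\|Y_b-QY_b\|$ and $\|Y'_b-QY'_b\|$ are at most $C\delta$, where $C$ depends only on $g$ and $g'$.

Let $k\ge M$, and take $B_n$ to be empty for $n\le0$. Then
$$QU^kQ=\sum_n1_{B_n}1_{T^{-k}B_{n-k}}P_nU^k .$$
On $T^{-k}B_{n-k}$ we have $J_{n-1}-J_k>v_-$. On $B_n$ we have $J_{n-1}-J_k<v_+-(3L+1)\le v_-$. The two sets are disjoint, so $QU^kQ=0$. Taking adjoints gives the same for $k\le-M$.

*Step 5: conclusion.* By (5) and Step 4, $\langle\widehat{QY_b},\widehat{QY'_b}\rangle$ is a trigonometric polynomial of degree less than $M$. It lies within $C\delta$ of $\phi_b$ in $L^1$.

Let $\mathcal V$ be the de la Vallée Poussin operator that fixes such polynomials. It has norm at most 3 on $L^1$, and it involves finitely many Fourier coefficients. Thus $\|\phi_b-\mathcal V\phi_b\|_1\le4C\delta$, while $\mathcal V\phi_b$ converges to the required constant by Step 1. Since $\delta$ is arbitrary, the lemma follows. ∎

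### 2.4 The law of the information

*Proof of Theorem 1.* For integer $b$, consider the family
$$X_{b,\zeta}=\sum_l1_{\Omega_l}e^{i(b\psi_l+\zeta s_l)},\qquad X_b^{(p)}=\frac{i^p}{p!}\sum_l1_{\Omega_l}s_l^pe^{ib\psi_l}.$$
It has $A=r$ for every $b$, and by (H1) it satisfies the hypothesis of Lemma 2. Write $Z_{n,b}$ and $D_{b,\zeta}$ for the associated quantities, and put $f_b(\zeta)=\|D_{b,\zeta}\|^2/\nu$.

Expand $f_b$ in $p,p',l,l'$ and apply Lemma 3 to each term. The $L^1$ norms of the terms are dominated by $C(2\pi)^{p+p'}/(p!\,p'!)$. The limit is $\nu^{-1}\sum_l\int_{\Omega_l}|e^{i\zeta s_l}|^2dm=1$. Hence the bounded sequence
$$e_b=\int_0^1|f_b-1|\,d\zeta\qquad\text{tends to }0\text{ as }b\to\infty.\tag{9}$$

For $h\ge1$ we have
$$\sum_{0\le\tau<2\pi n}e^{ih\theta}=e^{ih\beta}Z_{n,b}(\zeta).\tag{10}$$
Here $\zeta$ is the fractional part of $h\omega$, while $b=h$ in the map case and $b=\lfloor h\omega\rfloor$ in the flow case. Negative $h$ are obtained by complex conjugation.

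*Part (a).* By Lemma 1, $R_h(\omega)=f_b(\zeta)$ exists for almost every $\omega$.

In the map case, suppose that $f_h=0$ almost everywhere. By (5), $e^{ih\psi_1}$ would be $\mathcal F_{-\infty}$-measurable, and so would take finitely many values. This is impossible, because $\psi_1$ has an absolutely continuous distribution.

In the flow case $Z_{n,0}(b+\zeta)=Z_{n,b}(\zeta)$. Thus $R_h(\omega)=R(h\omega)$ with $R=f_0$, and $R$ is not zero almost everywhere by (9). In both cases Lemma 2 gives positivity.

*Part (b).* Let $G_h(\omega)$ and $D^{(h)}$ be the functions $G$ and $D_\zeta$ associated with (10), with $D^{(-h)}=\overline{D^{(h)}}$. Lemma 1(a) bounds $\int_u^{u+1}G_h^{3/2}d\omega$ uniformly in $h$. Therefore
$$\int_u^{u+1}\Big(\sum_{h\ne0}h^{-2}G_h^2\Big)^{3/4}d\omega\le C\sum_{h\ne0}|h|^{-3/2}<\infty.\tag{11}$$
Fix an irrational $\omega$ for which $\sum h^{-2}G_h^2$ is finite and Lemma 1(b) holds for every $h$.

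Let $\varphi=\sum_ky_k(1_{a_k}-1/q)$ with $y_k$ real. Its Fourier coefficients satisfy $c_0=0$ and
$$|c_h|^2=\frac{w_h}{q^2}\,|\hat y_h|^2=O(h^{-2}),\qquad \hat y_h=\sum_ky_ke^{-2\pi ihk/q}.$$

Take $(z,\beta)$ uniform at first. The map $\widetilde T(z,\beta)=(Tz,\beta+2\pi\omega)$ is ergodic, since the eigenvalues of $T$ are roots of unity. The real function
$$\mathcal D(z,\beta)=\sum_{h\ne0}c_he^{ih\beta}D^{(h)}(z)$$
is square-integrable. The sequence $\mathcal D\circ\widetilde T^k$ consists of martingale differences for the filtration generated by $\mathcal F_k$ and $\beta$. Orthogonality in $\beta$, Lemma 1(b) and domination by $4|c_h|^2G_h^2$ give
$$\frac1n\,E\Big|\sum_{0\le\tau<2\pi n}\varphi(\theta)-\sum_{k<n}\mathcal D\circ\widetilde T^k\Big|^2\to0 .$$

Stationary ergodic square-integrable martingale differences obey the central limit theorem [2], and $N/n\to\nu$ almost surely. Hence $N^{-1/2}\sum_ky_k\xi_k$ is asymptotically centred normal, with variance
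$$\sum_{h\ne0}|c_h|^2R_h=\frac1{q^2}\sum_{j=1}^{q-1}\rho_j|\hat y_j|^2 .$$
By Eagleson's theorem [9], a distributional limit of normalized Birkhoff sums of an ergodic map persists under any absolutely continuous initial law.

The vector $\xi/\sqrt N$ therefore has a Gaussian limit. Its covariance matrix is circulant, with eigenvalues $0$ and $\rho_1/q,\dots,\rho_{q-1}/q$. This yields the limit (2) for $\chi^2$, and (1) transfers it to $\mathcal I$. An incomplete period adds at most $r$ events, which does not affect the limit.

*Parts (c) and (d).* The integral $\int_u^{u+1}|R_h-1|\,d\omega$ equals $e_h$ in the map case. In the flow case it equals $h^{-1}\sum_{b=hu}^{hu+h-1}e_b$. By (9) it tends to zero as $h\to\infty$. In the flow case it also tends to zero as $u\to\infty$, uniformly in $h$.

Finally, $0\le w_h\le1$, and $\sum_{h\equiv j}w_h=1$ for $1\le j<q$. Thus $|\rho_j-1|\le\sum_{h\equiv j}w_h|R_h-1|$, which gives (d). In (4), the harmonics with $|h|\le H$ contribute $O(H/q)$, and the others contribute at most $\sup_{h>H}\int_u^{u+1}|R_h-1|\,d\omega$. ∎

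Half of the decay law needs no chaos at all.

**Proposition 1.** *Let $m$ be any invariant probability measure with bounded support and $m(\Gamma)=0$, for which almost every orbit records an event. Take $\beta$ uniform. For almost every $\omega$, $N\mathcal I$ is bounded in probability. If $m$ has discrete spectrum, as on a KAM curve, then $N\mathcal I\to0$ in probability.*

*Proof.* The bound (11) uses only Lemma 1(a), and it gives $E\sum_k\xi_k^2=O(n)$. By the ergodic theorem, $N/n$ has a positive limit almost everywhere. The first claim now follows from (1).

Fejér means of an atomic measure tend to zero almost everywhere. For discrete spectrum, dominated convergence in $p$ and $h$ therefore improves $O(n)$ to $o(n)$. ∎

## 3 Applications

### 3.1 The standard map

Consider $p'=p+K\sin x$, $x'=x+p'$ on the torus. We record the phase $\theta_k=\beta+2\pi k\omega+x_k$, as in a pump driven by a thick layer [22].

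**Theorem 2.** *For every $K$, parts (a)–(c) of Theorem 1 hold for the phases $\theta_k$ on every chaotic component.*

*Proof.* Take $\psi_1=x$, for which (H1) is trivial. We have $dx\wedge dx_k=\partial_px_k\,dx\wedge dp$. The lift of $x_k$ satisfies $x_k(x,p+2\pi)=x_k(x,p)+2\pi k$. For $k\ne0$, the analytic function $\partial_px_k$ is thus not identically zero, and (H2) follows. ∎

The recent preprint [16] shows that chaotic components exist for all large $K$. According to [20], they fill the torus up to a relative area $O(1/\ln K)$. Theorem 2 then covers all orbits outside a set of that area, with the weights of their own component.

### 3.2 The Arnold Hamiltonian

Let $\varepsilon>0$ and $0<\mu<1$, and write
$$H=\tfrac12(I_1^2+I_2^2)+\varepsilon(\cos\theta_1-1)\,[1+\mu\cos t+\mu'\sin\theta_2].$$
Arnold's example has $\mu'=\mu$. Chirikov's description neglects the effect of the driving term on the layer, which amounts to setting $v=0$ in the generalized whisker mapping of [6]. We make this approximation and no other. The motion is then
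$$\ddot\theta_1=\varepsilon(1+\mu\cos t)\sin\theta_1,\qquad\theta_2=\beta+\omega t.\tag{12}$$
For fixed $t$, as $\mu'\to0$, the quantity $(I_2(t)-\omega)/(\varepsilon\mu')$ converges to
$$W(t)=\int_0^t(1-\cos\theta_1(s))\cos(\beta+\omega s)\,ds .$$

Let $T$ be the time-$2\pi$ map of the pendulum in (12). As in [6], we record $\theta_2$ at each crossing of $\theta_1=\pi$. On a chaotic component, let $\bar\tau=2\pi/\nu$ be the mean time between crossings, and let $\Delta$ be the infimum of these times. Averages $E$ are taken with $(z,\beta)$ uniform.

**Theorem 3.** *On every chaotic component of $T$ the following hold.*

*(a) Theorem 1 applies in the flow case. In particular, for almost every $\omega$,*
$$E\Big(\sum_{0\le\tau<t}\cos\theta_2(\tau)\Big)^2\sim\tfrac12R(\omega)\,EN,\qquad0<R(\omega)<\infty .$$

*(b) We have $\Delta>0$. For the probability density $\mathcal K(\omega)=2\sin^2(\Delta\omega/2)/(\pi\Delta\omega^2)$,*
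$$\int_{\mathbb R}\mathcal K(\omega)R(\omega)\,d\omega\le1-\Delta/\bar\tau<1.\tag{13}$$

*(c) For almost every $\omega$, $EW(t)^2/t$ has a finite positive limit. For every absolutely continuous initial law, $W(t)/\sqrt t$ converges to the centred normal law with that variance.*

*Proof.* (a) The point $z_*=(\theta_1,I_1)=(\pi,0)$ is an equilibrium. Hence all other orbits cross $\theta_1=\pi$ transversally.

Suppose that the lift of $\theta_1$ changes by $2\pi$ between two consecutive crossings. This takes a time bounded below, since $I_1$ is bounded. Otherwise both crossings are zeros of $y=\theta_1-\pi$, for a suitable lift. This function solves $\ddot y+a(t)y=0$ with $|a|\le2\varepsilon$, so Sturm's theorem separates its zeros by at least $\pi/\sqrt{2\varepsilon}$. Thus $\Delta>0$, and the number of crossings per period is bounded near $\overline\Lambda$.

Along an orbit that never crosses, $\theta_1\in(-\pi,\pi)$, and $\theta_1^2$ is convex and bounded on $\mathbb R$. The orbit is then the equilibrium $\theta_1=0$. Hence $\nu>0$.

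Let $\Gamma$ be the union of $\{\theta_1=\pi\}$ and its preimage under $T$. Let $s_l$ be the $l$-th crossing time in $(0,2\pi)$, on the set $\Omega_l$ off $\Gamma$ where it exists. Then $\nabla s_l=-\nabla_z\theta_1/I_1$, evaluated at the crossing. The flow maps over one period are uniformly bi-Lipschitz and fix $z_*\in\Gamma$. Therefore
$$|I_1(s_l)|\ge c\,d(z,z_*)\ge c\,d(z,\Gamma),$$
which gives (H1).

For (H2), consider two distinct crossings. Use the time $\tau$ and the velocity $I$ of the first as local analytic coordinates, and let $\tau'$ be the time of the second. Then $d\tau\wedge d\tau'=\partial_I\tau'\,d\tau\wedge dI$.

If $\partial_I\tau'$ vanished on a set of positive measure, it would vanish on a whole chart. For fixed $\tau$, the time $\tau'$ would be a constant $\tau_0\ne\tau$ on an interval of $I$. The analytic function $I\mapsto\theta_1(\tau_0)$ would then be constant on all of $\mathbb R$. This contradicts
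$$|\theta_1(\tau_0)-\pi-I(\tau_0-\tau)|\le\varepsilon(\tau_0-\tau)^2 .$$
So Theorem 1 applies. Averaging over $\beta$ gives the factor $1/2$.

(b) Put $Z_n(\omega)=\sum_{0\le\tau<2\pi n}e^{i\omega\tau}$. The Fourier transform of $\mathcal K$ is $(1-|t|/\Delta)_+$. As in the large sieve, only the diagonal terms survive, so $\int\mathcal K|Z_n|^2d\omega=N$. Taking the mean,
$$\int\mathcal K(\omega)\,\frac{\|Z_n(\omega)\|^2}{\nu n}\,d\omega=1 .$$

Also $\|Z_n\|^2\ge|EZ_n|^2=nF_n(\omega)\,|EX_{0,\omega}|^2$, and $EX_{0,0}=\nu$. Any neighbourhood of $\omega=0$ therefore contributes at least $\nu\mathcal K(0)-o(1)=\Delta/\bar\tau-o(1)$. Apply Fatou's lemma outside the neighbourhood, and then shrink it. This gives (13).

(c) Put $V(s)=1-\cos\theta_1(s)$ and $X_\zeta=\int_0^{2\pi}e^{i\zeta s}V(s)\,ds$. This family satisfies the hypotheses of Lemmas 1 and 2, and $W(2\pi n)=\operatorname{Re}(e^{i\beta}Z_n(\omega))$. The argument for Theorem 1(b), with the single harmonic $\mathcal D=\operatorname{Re}(e^{i\beta}D_\omega)$, gives both limits. The variance is $\|D_\omega\|^2/4\pi$.

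It remains to exclude that $D_\zeta=0$ almost everywhere. Since $V(s+2\pi k)=U^kV(s)$, the function $s\mapsto P_0V(s)$ belongs to $L^2(\mathbb R;L^2(m))$, and $D_\zeta$ is its Fourier transform. If $D$ vanished, then for almost every $s$ we would have $P_0U^kV(s)=0$ for all $k$. The function $V(s)$ would take finitely many values on $\Lambda$. This is impossible, because its level sets have zero area. ∎

Proposition 1 and Lemma 1(a) also apply to area on any bounded invariant region, such as a whole layer with its islands. There, with no hypothesis on Lyapunov exponents, $\mathcal I=O(1/t)$ in probability and $EW^2=O(t)$ for almost every $\omega$.

## 4 Discussion

For almost every driving frequency, the information of a driving phase decays exactly as $1/N$ on every chaotic component, and faster on a KAM curve. Stickiness may delay this regime but cannot change the exponent. The correlations appear in the weights (3).

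The choice of partition determines whether they are seen. By (4), the right-hand side of (2), divided by $q$, tends to one in the mean over each frequency window as $q\to\infty$. The estimate $q/(2N\ln q)$ of [6] is thus exact in the limit $t\to\infty$ followed by $q\to\infty$. Yet (13) shows that $R<1$ on a set of frequencies of positive measure. Agreement with that estimate for a fine partition therefore does not imply absence of correlations.

A coarse partition retains them. For $q=2$ in the flow case, the single weight $\rho$ satisfies
$$\rho(\omega)=\frac8{\pi^2}\sum_{h\ge1\text{ odd}}\frac{R(h\omega)}{h^2},\qquad R(\omega)=\frac{\pi^2}8\sum_{h\ge1\text{ odd}}\frac{\operatorname{M\ddot ob}(h)}{h^2}\,\rho(h\omega),$$
where $\operatorname{M\ddot ob}$ is the Möbius function. The inversion is legitimate almost everywhere, since $\int_u^{u+1}R(h\omega)\,d\omega$ is bounded in $h$. Two cells are enough to determine Chirikov's factor.

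Theorem 3 establishes the reduced stochasticity approximation for the model (12), and shows that its factor cannot be a constant. It is below one on average by (13), and it tends to one at high frequency by Theorem 1(d). The latter agrees with the trend in Figs. 6 and 9 of [6].

The results have three limits.

* They neglect the reaction of $I_2$ on the layer, so they do not address the anomalous diffusion reported in [6] when $I_2$ varies widely.
* They hold for almost every frequency, with no rate of convergence. They say nothing about a prescribed frequency, such as the layer phase itself ($\omega=1$) or the undriven angle of the standard map.
* We do not prove that (12) has a chaotic component of positive area. Theorem 3 describes every such component, and only the upper bounds at the end of Section 3.2 are independent of this question. For the standard map at large $K$, existence is provided by [16, 20].
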